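\documentclass[aps, prb, reprint, amsmath, tightenlines]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title{Bell non-local frustrated interference controlled by undetected photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons interfere when their origin cannot be known. With four down-conversion crystals, such interference extends over two distant laboratories and responds to the phase of a photon that is never detected. In the weak-pumping regime studied so far, however, it has a local hidden-variable description, and Bell tests without post-selection have required switching the pumps on and off. Here, we show theoretically that the phases of undetected photons are sufficient. With constant pumps, one click detector per laboratory and no post-selection, the four-crystal interferometer can violate a Bell inequality if and only if its source gains satisfy $\tanh g_{\rm I}\tanh g_{\rm II}>\sqrt2-1$. For equal sources this means more than $1/\sqrt2$ pairs per source and pulse. At and below the threshold we construct an exact local model for all phases, all gains of the other two crystals and all losses. Far above it, the local weight of the photon-counting statistics tends to zero. A bright enough source compensates any partial loss of the undetected beams, and a fifth crystal removes the threshold.
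\end{abstract}
\maketitle
\onecolumngrid

\section*{Introduction}
When two crystals can emit a photon pair into the same modes, the two emission amplitudes add. The resulting frustrated interference (FI)~\cite{Herzog}, like induced coherence~\cite{Zou}, makes the counts in one beam depend on the phase of another beam that need not be detected. A multiphoton version with four crystals was proposed by Gu et al.~\cite{Gu} and realized by Qian et al.~\cite{Qian} and Feng et al.~\cite{Feng}. Qian et al. pointed out that the setting of one observer can now be space-like separated from the detection of the other, and they controlled the coincidences through the phase of an undetected photon. They called this interference non-local in a space-time sense.

Whether it is also non-local in the sense of Bell has been debated. Wang et al. reported a Bell violation with post-selected four-fold coincidences~\cite{Wang}, which was subsequently traced to the post-selection and normalization~\cite{Wharton,Wojcik}. Cie\'sli\'nski et al. built a local hidden-variable (LHV) model for the perturbative phase-dependent coincidences, for equal gains $g\lesssim0.358$~\cite{Cieslinski}. They recovered a genuine violation by letting the observers switch their pumps on and off. \.Zukowski et al. extended this on--off method to more observers, and their numerical search with phase settings alone, for three observers at $g\le0.1$, found no violation~\cite{Zukowski}. To our knowledge, it has remained open whether phase-controlled FI can violate a Bell inequality without post-selection.

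In this work we show that it can, with no optical element added, and even when both phases act on undetected photons. We treat the interferometer to all orders in the four gains and find the exact source strength at which the statistics of two click detectors can cease to be local. We then show that with photon counting the non-locality becomes maximal at high gain.

Note that squeezed light is known to violate Bell inequalities with other analyzers, including coherent displacements~\cite{Banaszek,Brask}, local single-mode squeezing~\cite{Lezama} and polarization rotations~\cite{Rosolek}. Local models for weak-field homodyne schemes were given in Ref.~\cite{Das}. Undetected photons have been used to verify entanglement with a trusted apparatus~\cite{Kundu}, which is a weaker task than a Bell test.

\section*{Results}
\subsection*{Scheme of frustrated interference at arbitrary gain}
We use the layout and labels of Ref.~\cite{Qian}. Source crystal I emits into modes 2 and 3, and source crystal II into modes 1 and 4. Alice receives modes 1 and 2, shifts the phase of mode 2 by $\alpha$, and sends both modes through crystal III. Bob receives modes 3 and 4, shifts the phase of mode 3 by $\beta$, and sends both through crystal IV. Only modes 1 and 4 are detected. Modes 2 and 3, which carry the settings, are discarded. Every pump pulse counts as a trial.

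The pumps are classical and mutually coherent, so each crystal acts as a two-mode squeezer $\exp[g(\hat a^\dagger\hat b^\dagger-\hat a\hat b)]$. The source gains are $g_{\rm I}$ and $g_{\rm II}$. Crystals III and IV, which we call analyzers, have gains $r_A$ and $r_B$. We write
\begin{equation}
x=\tanh g_{\rm I}\tanh g_{\rm II},\qquad \theta=\alpha+\beta .
\end{equation}
Let $n=\sinh^2g_{\rm II}$ and $m=\sqrt{n(n+1)}$, and define $n'$ and $m'$ in the same way for crystal I. Let $C_A=\cosh r_A$ and $S_A=\sinh r_A$, and likewise for Bob. Without loss, the detected modes have mean photon numbers
\begin{equation}
N_A=C_A^2n+S_A^2(n'+1),\qquad N_B=C_B^2n+S_B^2(n'+1),
\end{equation}
and pair amplitude
\begin{equation}
\langle\hat a_1^{\rm out}\hat a_4^{\rm out}\rangle=M_1+M_2e^{-i\theta},\qquad M_1=C_AC_Bm,\qquad M_2=S_AS_Bm'.
\end{equation}
The term $M_1$ comes directly from crystal II. The term $M_2$ is the correlation of the undetected beams, transferred to the detected ones by the analyzers. The probabilities that Alice's detector, Bob's detector, or both stay silent are
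\begin{equation}\label{eq:prob}
P_A=\frac1{1+N_A},\qquad P_B=\frac1{1+N_B},\qquad
P(\alpha,\beta)=\frac1{(1+N_A)(1+N_B)-|M_1+M_2e^{-i\theta}|^2}.
\end{equation}
These expressions are exact, and they keep their form in the presence of loss (see Supplementary Note 1).

\subsection*{The threshold of Bell non-locality}
Every LHV model obeys the Clauser--Horne (CH) inequality~\cite{CH}
\begin{equation}\label{eq:CH}
{\rm CH}=P(\alpha,\beta)+P(\alpha,\beta')+P(\alpha',\beta)-P(\alpha',\beta')-P_A-P_B\le0 .
\end{equation}
Our main result has two parts.

\medskip
\noindent\textit{(i) If $x>\sqrt2-1$, the lossless interferometer violates Eq.~\eqref{eq:CH} for all sufficiently small $r_A=r_B>0$.}

\smallskip
\noindent\textit{(ii) If $x\le\sqrt2-1$, then for any analyzer gains, losses and detector efficiencies, one LHV model reproduces the click statistics of detectors 1 and 4 exactly for all $\alpha$ and $\beta$.}
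\medskip

To prove (i), consider identical stations, with $r_A=r_B=r$ and $N_A=N_B=N$. Equation~\eqref{eq:prob} becomes
\begin{equation}\label{eq:Delta}
P(\alpha,\beta)=\frac1{1+N+\Delta(\theta)},\qquad
\Delta(\theta)=N(N+1)-|M_1+M_2e^{-i\theta}|^2=\Gamma(\omega-\cos\theta),
\end{equation}
where $\Gamma=2M_1M_2$ and the last equality defines $\omega$. Without loss,
\begin{equation}\label{eq:omega}
\Gamma=\tfrac12\,mm'\sinh^22r,\qquad \omega=\frac12\Big(x+\frac1x\Big).
\end{equation}
We choose $\alpha=0$, $\alpha'=2\vartheta$, $\beta=-\vartheta$ and $\beta'=\vartheta$, so that
\begin{equation}\label{eq:CHvalue}
{\rm CH}=\frac3{1+N+\Delta(\vartheta)}-\frac1{1+N+\Delta(3\vartheta)}-\frac2{1+N}.
\end{equation}
For $\vartheta=\pi/4$, bringing the terms to a common denominator shows that ${\rm CH}>0$ exactly when
\begin{equation}\label{eq:condition}
(\sqrt2-\omega)(1+N)>\Gamma\big(\omega^2-\tfrac12\big).
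\end{equation}
The condition $x>\sqrt2-1$ is equivalent to $\omega<\sqrt2$. The left side is then at least the positive constant $\sqrt2-\omega$, while the right side vanishes as $r\to0$. This proves (i).

The mechanism is as follows. The sources put equal photon numbers into modes 1 and 4. Alice can end with one photon more than Bob either because crystal III emits a pair, or because the sources emit one more pair each and crystal IV absorbs a pair. The two processes lead to the same final state. For weak, equal analyzers their amplitudes have the ratio $-xe^{i\theta}$, so the \emph{disagreements} between Alice and Bob show a fringe of visibility $2x/(1+x^2)=1/\omega$. This fringe is almost invisible at weak pumping, and its visibility passes $1/\sqrt2$ at the threshold.

For equal sources the threshold is $n=1/\sqrt2$, which corresponds to $g\approx0.764$, or 6.6~dB of squeezing. The analyzers need not be infinitesimally weak. For $n=n'=3$, $\sinh^2r=0.1$ and $\vartheta=\pi/6$, we have $N=3.7$, $\Delta(\vartheta)\approx0.4637$ and $\Delta(3\vartheta)=2.75$. Equation~\eqref{eq:CHvalue} gives ${\rm CH}\approx0.021$, equivalent to a Clauser--Horne--Shimony--Holt (CHSH) value $2+4\,{\rm CH}\approx2.085$ with no trial discarded.

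Part (ii) excludes the violation of every Bell inequality, with any number of phase settings. We prove it by reproducing each harmonic of the fringe with a biased version of a construction due to Krivine~\cite{Krivine}. When the fringe is too narrow for this, we reproduce its square root and combine two independent copies (see Supplementary Notes 2 and 3).

The choice of detectors is not a restriction. The pair 2 and 3 has the same threshold, while the pairs 1 and 3, and 2 and 4, are local at every gain. For weak analyzers and no loss, using all four click detectors does not lower the threshold either (see Supplementary Note 4).

\subsection*{Maximal non-locality at high gain}
We now let detectors 1 and 4 count photons, with modes 2 and 3 still undetected. For identical stations, the two counts agree with probability
\begin{equation}\label{eq:equal}
\Pr(n_1=n_4)=\frac1{\sqrt{1+4\Delta(\theta)}} .
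\end{equation}
Without loss, we can write
\begin{equation}\label{eq:Q}
\Delta(\theta)=\sigma\Big(1+Q^2\sin^2\frac\theta2\Big),\qquad
Q=\frac{2\sqrt x}{1-x},\qquad \sigma=\tfrac14\sinh^22r\,\cosh^2(g_{\rm I}-g_{\rm II}).
\end{equation}
Bright sources and weak analyzers allow $\sigma\ll1\ll\sigma Q^2$. The counts then almost always agree near $\theta=0$ and almost never agree at $\theta=\pi$.

The local weight $w$ is the largest weight that an LHV model can have in a convex decomposition of the statistics~\cite{EPR2}. Following the method of Barrett, Kent and Pironio~\cite{BKP}, we bound it with a chained Bell inequality~\cite{BC}. For $Q\ge3$ and the analyzer gain given by $\sigma=Q^{-4/3}/9$, we obtain
\begin{equation}\label{eq:weight}
w<2.4\,Q^{-1/3}
\end{equation}
(see Supplementary Note 5). For equal sources $Q=\sinh2g$. The local weight therefore tends to zero as the source gain grows, and the chained inequality approaches its algebraic limit. With only two settings per observer, the parities of the counts reach a CHSH value above 2.2.

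\subsection*{The effect of loss}
Suppose that the undetected beams reach the analyzers with any transmissivity $T>0$, and that the detected beams are lossless. If $\tanh g_{\rm II}>\sqrt2-1$, Eq.~\eqref{eq:CH} is still violated for sufficiently large $g_{\rm I}$ and small $r$. In this limit the undetected beams act as phase-correlated local oscillators, which connects the scheme to displacement-based tests~\cite{Banaszek,Brask}.

Loss in the detected beams matters more. In an otherwise lossless setup with sufficiently bright sources, any detector efficiency $\eta\ge0.9$ allows a violation. The numerical example above gives ${\rm CH}\approx0.0048$ at $\eta=0.95$. See Supplementary Note 6 for both derivations.

\subsection*{Removing the threshold with a fifth crystal}
Present experiments operate at $g\approx0.1$~\cite{Wang}, where part (ii) applies. To obtain a violation there, Alice places a crystal V, identical to crystal III, in modes 1 and 2 ahead of her phase shifter. Crystals V and III form a two-photon FI~\cite{Herzog}. They cancel at $\alpha=\pi$ and add at $\alpha=0$. The phase of the undetected photon thus performs the on--off switching of Ref.~\cite{Cieslinski}, an idea that goes back to Hardy~\cite{Hardy}. Bob's station is unchanged. For any positive $g_{\rm I}$, $g_{\rm II}$ and $r_A$, the lossless five-crystal setup violates Eq.~\eqref{eq:CH} for all sufficiently small $r_B>0$ (see Supplementary Note 7).

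\section*{Discussion}
We have shown that the interferometer of Ref.~\cite{Qian} can produce Bell non-local correlations when its only settings are the phases of two undetected beams. With one click detector per station, this is possible exactly when $\tanh g_{\rm I}\tanh g_{\rm II}>\sqrt2-1$. Two changes from earlier work make it possible: the sources are pumped more strongly than the analyzers, and the test uses the trials in which a detector stays silent.

Our result is consistent with the model of Ref.~\cite{Cieslinski}, whose range corresponds to $x\lesssim0.12$. It does not amount to a Bell violation without entanglement, since the sources distribute two entangled two-mode squeezed states between the laboratories.

The analysis assumes one mode per beam, perfect mode overlap and stable pump phases. We have not optimized the detector efficiency or the exponent in Eq.~\eqref{eq:weight}. It also remains open whether photon-number resolution, or four click detectors combined with strong analyzers, can reveal non-locality for $x\le\sqrt2-1$.

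\section*{Data availability}
This work is analytical. All quoted predictions are evaluations of the formulas in the text.

\section*{Supplementary Note}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Supplementary Note 1 -- Exact detection probabilities}
In this note we derive Eqs.~\eqref{eq:prob} and \eqref{eq:omega}, and include loss. After the sources, the state is Gaussian with zero mean. Up to complex conjugation, its non-zero normally ordered second moments are
\begin{equation}
\langle\hat a_1^\dagger\hat a_1\rangle=\langle\hat a_4^\dagger\hat a_4\rangle=n,\quad
\langle\hat a_1\hat a_4\rangle=m,\quad
\langle\hat a_2^\dagger\hat a_2\rangle=\langle\hat a_3^\dagger\hat a_3\rangle=n',\quad
\langle\hat a_2\hat a_3\rangle=m'.
\end{equation}
The stations act as
\begin{equation}
\hat a_1^{\rm out}=C_A\hat a_1+S_Ae^{-i\alpha}\hat a_2^\dagger,\qquad
\hat a_4^{\rm out}=C_B\hat a_4+S_Be^{-i\beta}\hat a_3^\dagger .
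\end{equation}
Let $T_j$ be the transmissivity of mode $j$ between source and analyzer, and let $\eta_A$ and $\eta_B$ be the efficiencies after the analyzers. Put $c_A=\sqrt{\eta_AT_1}\,C_A$ and $s_A=\sqrt{\eta_AT_2}\,S_A$, and similarly $c_B=\sqrt{\eta_BT_4}\,C_B$ and $s_B=\sqrt{\eta_BT_3}\,S_B$. The only non-zero second moments of the detected modes are $N_A$, $N_B$ and $M=M_1+M_2e^{-i\theta}$, where
\begin{equation}\label{eq:lossy}
N_A=c_A^2n+s_A^2n'+\eta_AS_A^2,\qquad M_1=c_Ac_Bm,\qquad M_2=s_As_Bm',
\end{equation}
and $N_B$ is analogous to $N_A$.

The Husimi function of these modes is a circular complex Gaussian in the amplitudes $(z_1,z_4^*)$. Its covariance matrix has diagonal entries $1+N_A$ and $1+N_B$ and off-diagonal entries $M$ and $M^*$. The vacuum probability is $\pi^2$ times the value at the origin, which is the inverse determinant of this matrix. Together with the single-mode version, this gives Eq.~\eqref{eq:prob}.

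If $M_1M_2=0$, the statistics do not depend on the settings and are local. Otherwise we define
\begin{equation}
X=1+N_A,\qquad Y=1+N_B,\qquad D=XY-M_1^2-M_2^2,\qquad \Gamma=2M_1M_2,
\end{equation}
\begin{equation}
\xi=\frac D\Gamma,\qquad \omega_A=\frac{D-X}\Gamma,\qquad \omega_B=\frac{D-Y}\Gamma,\qquad h(z)=\frac1{D-\Gamma z}.
\end{equation}
Then $\xi>\omega_A,\omega_B$, and all three probabilities are values of one function:
\begin{equation}\label{eq:onefunction}
P(\alpha,\beta)=h(\cos\theta),\qquad P_A=h(\omega_A),\qquad P_B=h(\omega_B).
\end{equation}

Equation~\eqref{eq:lossy} implies
\begin{equation}\label{eq:Nbounds}
N_A\ge c_A^2n+s_A^2(n'+1),\qquad X\ge c_A^2(n+1)+s_A^2n',
\end{equation}
and the same for Bob, with equality in the absence of loss. Therefore
\begin{equation}
\Gamma\omega_A=XN_B-M_1^2-M_2^2\ge c_A^2s_B^2(n+1)(n'+1)+s_A^2c_B^2nn'.
\end{equation}
We have $(n+1)(n'+1)=mm'/x$ and $nn'=xmm'$. With $\tau=c_As_B/(s_Ac_B)$, this bound and its counterpart for Bob read
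\begin{equation}\label{eq:omegas}
\omega_A\ge\frac12\Big(\frac\tau x+\frac x\tau\Big),\qquad
\omega_B\ge\frac12\Big(\frac1{\tau x}+\tau x\Big),
\end{equation}
again with equality in the absence of loss. Setting $\tau=1$ gives Eq.~\eqref{eq:omega}. In general, $\omega_A,\omega_B\ge1$ and $\arcosh\omega_A+\arcosh\omega_B\ge2\ln(1/x)$.

We name the observers so that $\omega_A\le\omega_B$. For $x\le\sqrt2-1$ we then have
\begin{equation}\label{eq:key}
\arcosh\omega_A+\arcosh\omega_B\ge\arcosh3,\qquad
\omega_B\ge\frac12\Big(x+\frac1x\Big)\ge\sqrt2 .
\end{equation}

\subsection*{Supplementary Note 2 -- Local models for a single harmonic}
We label silence by 0 and a click by 1, and write $i$ for Alice's outcome and $j$ for Bob's. We call a vector $(e_{00},e_{01},e_{10},e_{11})$ \emph{admissible} if the table
\begin{equation}\label{eq:table}
e_{ij}+(-1)^{i+j}\cos(\alpha+\beta)
\end{equation}
is a positive multiple of the statistics of an LHV model, for all $\alpha$ and $\beta$. Convex combinations of admissible vectors are admissible. In this note we prove the following statement.

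\medskip
\noindent\textit{If Eq.~\eqref{eq:key} holds, there is an admissible vector $(e_*,a,b,\sqrt2)$ with}
\begin{equation}\label{eq:vector}
a\le\omega_A,\qquad b\le\omega_B,\qquad e_*=a+b-\sqrt2,\qquad \sqrt2\le e_*\le\min(b,\pi-\sqrt2).
\end{equation}

\noindent\textbf{The basic strategy.} Let $\sq\varphi={\rm sign}\cos\varphi$. Let $F$ be an even function with $|F|\le1$ and $F(\varphi+\pi)=-F(\varphi)$, and let $0\le\epsilon\le1$. The observers share a uniformly random angle $\varphi$. Alice outputs $(-1)^i=\sq(\alpha+\varphi)$. Bob outputs a random sign $(-1)^j$ with mean
\begin{equation}
F(\beta-\varphi)+\epsilon\big[1-|F(\beta-\varphi)|\big]\in[-1,1].
\end{equation}
Alice's overall mean is 0, and Bob's is $\mu=\epsilon\,(1-\overline{|F|})$, where the bar denotes the angular average. The term proportional to $\epsilon$ has period $\pi$, so it does not contribute to the correlation. The correlation is therefore the normalized convolution $H(\theta)=(\sq*F)(\theta)$.

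Any local strategy with means $0$ and $\mu$ and correlation $V\cos\theta$ has probabilities $[1+(-1)^j\mu+(-1)^{i+j}V\cos\theta]/4$. It makes the vector
\begin{equation}\label{eq:baba}
(b,a,b,a),\qquad a=\frac{1-\mu}V,\qquad b=\frac{1+\mu}V,
\end{equation}
admissible. The choice $F=\cos$ and $\epsilon=1$ is a planar version of the models of Refs.~\cite{Larsson,Gisin}. It gives $V=2/\pi$ and $\mu=1-2/\pi$, and hence $(a,b)=(1,\pi-1)$.

\medskip
\noindent\textbf{Visibility $1/\sqrt2$.} Apart from the bias $\epsilon$, the next construction is Krivine's~\cite{Krivine} (see Ref.~\cite{NRV} for an account, and Ref.~\cite{AGT} for its relation to LHV models). Let $\delta$ have density $(3/\pi)(1-16\delta^2/\pi^2)$ on $[-\pi/4,\pi/4]$, and put $F(\varphi)=\mathbb E\sq(\varphi+\delta)$. At distance $v$ from the nearest sign change of $\sq$, we have $1-|F|=2\Pr(\delta>v)$. Hence $1-\overline{|F|}=(2/\pi)\,\mathbb E|\delta|=3/16$.

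Since $(\sq*\sq)(\theta)=1-2|\theta|/\pi$ for $|\theta|\le\pi$, we find $H(\pi/4)=1/2$ and
\begin{equation}
H(\theta)=\sum_{k=1,3,\ldots}H_k\cos k\theta,\qquad
H_k=\frac{24}{\pi^2k^2}\,\frac{\sin y_k-y_k\cos y_k}{y_k^3},\qquad y_k=\frac{k\pi}4 .
\end{equation}
For odd $k$, $|\sin y_k|=|\cos y_k|=1/\sqrt2$. Because $y_1<1$, we have $H_1>0$. For $k\ge3$ we have $y_k>1$, so $H_k$ and $\cos y_k$ have opposite signs. The identity $H(\pi/4)=1/2$ thus becomes
\begin{equation}\label{eq:sumrule}
\frac1{\sqrt2H_1}+\sum_{k\ge3}\frac{|H_k|}{H_1}=1 .
\end{equation}

The observers use the terms of Eq.~\eqref{eq:sumrule} as the probabilities of a shared random choice. With probability $1/(\sqrt2H_1)$ they play the basic strategy and stop. With probability $|H_k|/H_1$ they multiply their settings by $k$, Alice multiplies her eventual output by $-{\rm sign}\,H_k$, and they choose again. The procedure stops with probability one, and the means remain $0$ and $\mu=3\epsilon/16$. The correlation $E$ satisfies
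\begin{equation}
E(\theta)=\frac{H(\theta)}{\sqrt2H_1}-\sum_{k\ge3}\frac{H_k}{H_1}E(k\theta).
\end{equation}
By Eq.~\eqref{eq:sumrule} the right side is a contraction in the supremum norm, so the bounded solution is unique. Substitution shows that it is $E(\theta)=\cos\theta/\sqrt2$.

By varying $\epsilon$ and using convexity, we see that Eq.~\eqref{eq:baba} is admissible for every $(a,b)$ on the two straight segments
\begin{equation}\label{eq:path}
(\sqrt2,\sqrt2)\ \longrightarrow\ \Big(\frac{13\sqrt2}{16},\frac{19\sqrt2}{16}\Big)\ \longrightarrow\ (1,\pi-1).
\end{equation}
Along this path, $a\le\sqrt2\le b$ and $2\sqrt2\le a+b\le\pi$.

\medskip
\noindent\textbf{Choice of the point.} If $\omega_A\ge\sqrt2$, we take $a=b=\sqrt2$. Otherwise we take the point of the path with $a=\omega_A=\cosh v$, where $v\ge0$. Equation~\eqref{eq:key} gives $\omega_B\ge3\cosh v-2\sqrt2\sinh v$. Since $p\cosh v-q\sinh v\ge\sqrt{p^2-q^2}$ for $p>q>0$, it follows that
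\begin{equation}
\omega_B+a\ge2\sqrt2,\qquad \omega_B+3a\ge\sqrt{28}.
\end{equation}
On the first segment, $b+a=2\sqrt2$. On the second, $b+3a$ lies between $29\sqrt2/8$ and $\pi+2$, both of which are less than $\sqrt{28}$. In either case $b\le\omega_B$.

Finally, exchanging the observers and inverting both outcomes turns $(b,a,b,a)$ into the admissible vector $(a,a,b,b)$. A suitable mixture of these two has last entry $\sqrt2$, and therefore first entry $a+b-\sqrt2$. The bounds on $e_*$ follow from those stated after Eq.~\eqref{eq:path}. This proves Eq.~\eqref{eq:vector}.

\subsection*{Supplementary Note 3 -- The local model at and below the threshold}
In this note we prove part (ii). Let $x\le\sqrt2-1$, and fix the admissible vector of Eq.~\eqref{eq:vector}.

\medskip
\noindent\textbf{A sufficient condition for locality.} Let $f(z)$ be a power series with non-negative coefficients that converges at $\omega_B$. Consider the table with $P_{00}=f(\cos\theta)$ and single-station silence probabilities $f(\omega_A)$ and $f(\omega_B)$. Let $\bar f$ be the average of $f(\cos\theta)$ over $\theta$, and let $\Omega=f(1)-\bar f$. We claim that the table has an LHV model if
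\begin{align}
\bar f&\ge e_*\Omega,\label{eq:c1}\\
1-f(\omega_A)-f(\omega_B)+\bar f&\ge\sqrt2\,\Omega.\label{eq:c2}
\end{align}

Powers of $\cos\theta$ have non-negative Fourier coefficients. Hence $\bar f\ge f(0)$, and
\begin{equation}
P_{ij}(\theta)=\bar P_{ij}+(-1)^{i+j}\sum_{k\ge1}f_k\cos k\theta,\qquad f_k\ge0,\qquad \sum_{k\ge1}f_k=\Omega .
\end{equation}
For $1\le z\le\omega_B$, convexity gives $f(1)\le f(z)/z+(1-1/z)f(0)$. With $f(0)\le\bar f$, this yields $f(z)-\bar f\ge z\Omega$. Therefore $\bar P_{01}\ge\omega_A\Omega\ge a\Omega$ and $\bar P_{10}\ge\omega_B\Omega\ge b\Omega$. Together with Eqs.~\eqref{eq:c1} and \eqref{eq:c2}, we have $\bar P_{ij}\ge e_{ij}\Omega$ for all four outcomes. Now write
\begin{equation}
P_{ij}(\theta)=\big(\bar P_{ij}-e_{ij}\Omega\big)+\sum_{k\ge1}f_k\big[e_{ij}+(-1)^{i+j}\cos(k\alpha+k\beta)\big].
\end{equation}
The first term is a non-negative combination of strategies with constant outputs. Each bracket is the table~\eqref{eq:table} played with settings $k\alpha$ and $k\beta$. The total weight is one because $\sum_{ij}P_{ij}=1$. This proves the claim.

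By Eq.~\eqref{eq:onefunction}, the quantum statistics are the table for $f=h$. With $\rho=\xi-\sqrt{\xi^2-1}$,
\begin{equation}\label{eq:poisson}
h(\cos\theta)=\frac{2\rho}{\Gamma\,|1-\rho e^{i\theta}|^2}=\bar h\Big(1+2\sum_{k\ge1}\rho^k\cos k\theta\Big).
\end{equation}
We distinguish two cases.

\medskip
\noindent\textbf{Broad fringes, $1/\rho\ge1+2e_*$.} Take $f=h$. Equation~\eqref{eq:poisson} gives $\bar h/\Omega=(1-\rho)/(2\rho)\ge e_*$, which is Eq.~\eqref{eq:c1}. Since $\bar h\ge h(0)$, Eq.~\eqref{eq:c2} follows if
\begin{equation}
1-\frac1X-\frac1Y+\frac1D\ge\sqrt2\Big(\frac1{D-\Gamma}-\frac1D\Big).
\end{equation}
Put $G=\sqrt{N_AN_B}$ and multiply by $XYD$. The required inequality becomes
\begin{equation}\label{eq:needed}
G^2D+M_1^2+M_2^2\ge2\sqrt2\,M_1M_2\,\frac{XY}{D-\Gamma}.
\end{equation}
Because $\omega_A,\omega_B\ge1$, we have $D-\Gamma\ge\max(X,Y)$. Thus $XY/(D-\Gamma)\le\min(X,Y)\le1+G$.

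To bound the left side, we apply the Cauchy--Schwarz inequality to Eq.~\eqref{eq:Nbounds}:
\begin{equation}
G\ge c_Ac_Bn+s_As_B(n'+1)=M_1\tanh g_{\rm II}+M_2\coth g_{\rm I}\ge xM_1+M_2 .
\end{equation}
Also, $D=Y+\Gamma\omega_B\ge1+M_1M_2/x$ by Eq.~\eqref{eq:key}. It follows that
\begin{equation}
G^2D+M_1^2+M_2^2\ \ge\ \big(M_1^2+2M_2^2\big)+M_1M_2\Big(2x+\frac{G^2}x\Big)\ \ge\ 2\sqrt2\,M_1M_2(1+G),
\end{equation}
where the last step uses the inequality of arithmetic and geometric means on each bracket. This proves Eq.~\eqref{eq:needed}, so the statistics are local.

\medskip
\noindent\textbf{Narrow fringes, $1/\rho<1+2e_*$.} We first show that $P_A+P_B<1/2$. The function $v+1/v$ increases for $v>1$, and $1+2e_*>3$, so $\xi=(\rho+1/\rho)/2<e_*+2/3$. Using $e_*\le\pi-\sqrt2$ and $1+\pi<3\sqrt2$, we get
\begin{equation}
3\xi<3e_*+2<2e_*+1+2\sqrt2=1+2(a+b)\le1+2(\omega_A+\omega_B).
\end{equation}
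Moreover, $XY=D+\Gamma+(M_1-M_2)^2\ge D+\Gamma$. Therefore
\begin{equation}
P_A+P_B=\frac{X+Y}{XY}\le\frac{2\xi-\omega_A-\omega_B}{\xi+1}<\frac12,
\end{equation}
and hence $\sqrt{P_A}+\sqrt{P_B}<1$.

Now take $f=\sqrt h$, which also has non-negative Taylor coefficients and converges at $\omega_B$. By Eq.~\eqref{eq:poisson}, $f(\cos\theta)=\kappa/|1-\rho e^{i\theta}|$ for a constant $\kappa>0$. The average of $1/(1-\rho e^{i\theta})$ is 1, so $\bar f\ge\kappa$ and $\Omega\le\kappa\rho/(1-\rho)$. Since $\xi>\omega_B\ge\sqrt2$,
\begin{equation}
\frac{\bar f}\Omega\ge\frac1\rho-1=\xi+\sqrt{\xi^2-1}-1\ge\xi>b\ge e_*\ge\sqrt2 .
\end{equation}
This gives Eq.~\eqref{eq:c1}. It also gives Eq.~\eqref{eq:c2}, whose left side is $1-\sqrt{P_A}-\sqrt{P_B}+\bar f>\bar f$. So the table for $\sqrt h$ has an LHV model.

The observers run two independent copies of this model, and each reports a click if either of their two copies clicks. This local operation squares all three silence probabilities and so reproduces Eq.~\eqref{eq:onefunction}. The proof of part (ii) is complete.

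\subsection*{Supplementary Note 4 -- Other choices of detectors}
\noindent\textbf{Detectors 2 and 3.} We have $\hat a_2^{\rm out}=e^{i\alpha}(C_A\hat a_2+S_Ae^{-i\alpha}\hat a_1^\dagger)$, and similarly for mode 3. The overall phases do not affect the counts. The analysis above applies with crystals I and II exchanged, which leaves $x$ unchanged.

\medskip
\noindent\textbf{Detectors 1 and 3.} With or without loss, the only non-zero second moments are the mean photon numbers $N_1$ and $N_3$ and $\langle\hat a_1^{{\rm out}\dagger}\hat a_3^{\rm out}\rangle=K_1+K_2e^{i\theta}$, with $K_1,K_2\ge0$. Without loss, $K_1=C_AS_Bm$ and $K_2=S_AC_Bm'$. Put $K=K_1+K_2$, which we may assume positive. The Cauchy--Schwarz inequality at $\theta=0$ gives $K^2\le N_1N_3$. Let $\zeta_0,\zeta_1,\zeta_2$ be shared independent standard complex Gaussian variables, and set
\begin{align}
z_1&=\sqrt{N_1/K}\,\big(\sqrt{K_1}\,\zeta_1+\sqrt{K_2}\,e^{-i\alpha}\zeta_2\big),\\
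z_3&=\sqrt{K/N_1}\,\big(\sqrt{K_1}\,\zeta_1+\sqrt{K_2}\,e^{i\beta}\zeta_2\big)+\sqrt{N_3-K^2/N_1}\,\zeta_0 .
\end{align}
The mixture of coherent states $\ket{z_1}\ket{z_3}$ is Gaussian with the same moments, so it equals the detected state. Each amplitude depends only on the local setting. This is an LHV model at every gain, even for photon counting. Detectors 2 and 4 are treated in the same way.

\medskip
\noindent\textbf{All four click detectors.} Fix source gains with $0<x\le\sqrt2-1$ and assume no loss. We show that the joint statistics of all four detectors are local for sufficiently small $r_A,r_B>0$.

The difference $d=n_2-n_1=n_3-n_4$ is conserved at each station, and its distribution $p_d$ does not depend on the settings. Its sign can therefore serve as a shared hidden variable. For $d>0$, detectors 2 and 3 always click. For $d<0$, detectors 1 and 4 always click. For $d=0$, the two detectors of a station click together. Given the sign, each station thus has two possible outcomes, and we write 0 for the one with a silent detector.

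For $d\ge0$, the normalized source state is $\sqrt{1-x^2}\sum_kx^k\ket{k,k+d,k+d,k}$. With $t_A=\tanh r_A$, Alice's analyzer $U_A$ has the matrix elements
\begin{equation}
\bra{0,d}U_A\ket{k,k+d}=C_A^{-d-1}(-t_A)^k\binom{k+d}k^{1/2}.
\end{equation}
Bob's analyzer and the case $d<0$ are analogous. Summing the binomial series shows that, given the sign of $d$, the statistics are the table of Supplementary Note 3 with
\begin{equation}
f(z)=(1-x^2)\,\mathbb E\big[y(z)^{|d|+1}\big],\qquad
y(z)=\frac{(1-t_A^2)(1-t_B^2)}{1+x^2t_A^2t_B^2-2xt_At_Bz}.
\end{equation}
Here the average is over $p_d$, conditioned on the sign. For the marginals we used the equality case of Eq.~\eqref{eq:omegas}, which gives $y(\omega_A)=(1-t_A^2)/(1-x^2t_A^2)<1$, and the same for Bob.

As $r_A,r_B\to0$, we have $\Omega\to0$, while the left sides of Eqs.~\eqref{eq:c1} and \eqref{eq:c2} tend to $1-x^2$ and $x^2$. Both conditions therefore hold for sufficiently weak analyzers, in each of the three cases.

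\subsection*{Supplementary Note 5 -- Photon counting and the local weight}
For $0\le u,v\le1$, the average $\langle u^{n_1}v^{n_4}\rangle$ is the joint silence probability after additional transmissivities $1-u$ and $1-v$. For identical stations, Eq.~\eqref{eq:prob} gives
\begin{equation}
\langle u^{n_1}v^{n_4}\rangle=\frac1{1+(2-u-v)N+(1-u)(1-v)(N^2-|M|^2)} .
\end{equation}
By analyticity and continuity, this extends to $|u|,|v|\le1$. Setting $u=v^*=e^{i\chi}$ gives
\begin{equation}\label{eq:char}
\langle e^{i\chi(n_1-n_4)}\rangle=\frac1{1+2(1-\cos\chi)\Delta(\theta)} .
\end{equation}
Averaging over $\chi$ yields Eq.~\eqref{eq:equal}. Equation~\eqref{eq:Q} follows from Eqs.~\eqref{eq:Delta} and \eqref{eq:omega}, with $\sigma=\Gamma(\omega-1)$ and $Q^2=2/(\omega-1)$.

Let $L$ be odd. For $l=0,\dots,L$, Alice uses the phases $\alpha_l=l\pi/L$ with $l$ even, and Bob uses $\beta_l=-l\pi/L$ with $l$ odd. The $L$ neighbouring pairs of settings have $|\theta|=\pi/L$, and the end pair has $|\theta|=\pi$. Define
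\begin{equation}
I=\sum_{l=0}^{L-1}\Pr(n_1\ne n_4\,|\,l,l+1)+\Pr(n_1=n_4\,|\,0,L).
\end{equation}
In any deterministic assignment of counts, either two neighbours differ or the two ends agree. Thus $I\ge1$ for every LHV model. Since $I\ge0$ for any statistics, $w\le I$.

Using Eqs.~\eqref{eq:equal} and \eqref{eq:Q} and the bound $1-(1+4\Delta)^{-1/2}\le2\Delta$, we obtain
\begin{equation}
I\le2\sigma\Big(L+\frac{\pi^2Q^2}{4L}\Big)+\frac1{2Q\sqrt\sigma}.
\end{equation}
Let $L$ be the smallest odd integer not less than $\pi Q/2$. For $Q\ge3$, the bracket is at most $\pi Q+2\le4Q$. With $\sigma=Q^{-4/3}/9$ we find $I\le(8/9+3/2)\,Q^{-1/3}$, which proves Eq.~\eqref{eq:weight}.

At $\chi=\pi$, Eq.~\eqref{eq:char} gives the parity correlation $1/(1+4\Delta)$. Take the settings of Eq.~\eqref{eq:CHvalue} with $\sigma=1/Q$ and $\vartheta^2=1/(10Q)$. As $Q\to\infty$, $4\Delta(\vartheta)\to1/10$ and $4\Delta(3\vartheta)\to9/10$. The CHSH value tends to $30/11-10/19=460/209>2.2$.

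\subsection*{Supplementary Note 6 -- Violation in the presence of loss}
Equations~\eqref{eq:Delta}, \eqref{eq:CHvalue} and \eqref{eq:condition} hold for any two identical stations, with the moments of Eq.~\eqref{eq:lossy}.

\medskip
\noindent\textbf{Loss in the undetected beams.} Let $T_2=T_3=T>0$ be the only loss. Then $\Gamma=\frac12Tmm'\sinh^22r$, and
\begin{equation}
\omega=\frac{n+1+Tn'(2n+1)+T(1-T)n'\tanh^2r}{2Tmm'} .
\end{equation}
Letting first $r\to0$ and then $n'\to\infty$ gives $\omega\to(2n+1)/(2m)=\coth2g_{\rm II}$. This limit is less than $\sqrt2$ when $\tanh g_{\rm II}>\sqrt2-1$. We fix a finite $n'$ for which $\lim_{r\to0}\omega<\sqrt2$. Since $\Gamma\to0$ with $r$, Eq.~\eqref{eq:condition} holds for all sufficiently small $r>0$.

\medskip
\noindent\textbf{Inefficient detectors.} Let $\eta_A=\eta_B=\eta$ be the only loss, and let $N$ and $\Delta$ denote the lossless values. In Eq.~\eqref{eq:CHvalue} we must replace
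\begin{equation}\label{eq:eta}
N\to\eta N,\qquad \Delta\to\eta^2\Delta+\eta(1-\eta)N .
\end{equation}
For the example in the main text and $\eta=0.95$, this gives ${\rm CH}\approx3/5.1092-1/7.1726-2/4.515\approx0.0048$.

Now take equal sources, fix $r>0$ and let $n\to\infty$. Then $N$ grows linearly in $n$, and $Q^2=4n(n+1)$. Choose $\vartheta$ such that $\eta\sigma Q^2\vartheta^2/(4N)=(2-\eta)/10$, which implies $\vartheta\to0$. Equations~\eqref{eq:CHvalue} and \eqref{eq:eta} give
\begin{equation}
\frac{\rm CH}{P_A}\ \longrightarrow\ \frac1{2-\eta}\Big(\frac{30}{11}-\frac{10}{19}\Big)-2 .
\end{equation}
Because $460/209>2.2$, the limit is positive for every $\eta\ge0.9$.

\subsection*{Supplementary Note 7 -- The five-crystal interferometer}
With crystal V, the phase shifter and crystal III in sequence, Alice's detected mode is
\begin{equation}
\hat a_1^{\rm out}=(C_A^2+S_A^2e^{-i\alpha})\,\hat a_1+C_AS_A(1+e^{-i\alpha})\,\hat a_2^\dagger .
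\end{equation}
This is a single analyzer of gain $0$ at $\alpha=\pi$, and of gain $2r_A$ at $\alpha=0$. In Eq.~\eqref{eq:CH} we choose $\alpha=\pi$, $\alpha'=0$, $\beta=0$ and $\beta'=\pi$, with the marginals taken at the unprimed settings. Equation~\eqref{eq:prob} gives
\begin{equation}
P(\pi,0)=P(\pi,\pi)=\frac1{(1+n)[1+S_B^2(1+n')]},\qquad P_B\le P_A=\frac1{1+n}.
\end{equation}
Let $X$, $Y$, $D$ and $\Gamma=mm'C_BS_B\sinh4r_A$ be the quantities of Supplementary Note 1 for analyzer gains $2r_A$ and $r_B$. Then $P(0,0)-P(0,\pi)=2\Gamma/(D^2-\Gamma^2)\ge2\Gamma/(XY)^2$. Therefore
\begin{equation}
{\rm CH}\ \ge\ \frac{2mm'C_B\sinh4r_A}{X^2Y^2}\,S_B-\frac{2(1+n')}{1+n}\,S_B^2 .
\end{equation}
As $r_B\to0$, the coefficient of $S_B$ tends to a positive constant. Hence ${\rm CH}>0$ for all sufficiently small $r_B>0$, however weak the sources are.

\end{document}
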